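\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.75cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Knum}{\mathrm{K_{num}}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
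\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Stability manifolds modulo autoequivalences]{Stability manifolds: connected components modulo autoequivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety. The autoequivalences of $\Db(X)$ permute the connected components of its stability manifold, and Ouchi proved that they do so transitively when $X$ is a K3 surface. We show that this fails for Calabi--Yau manifolds of higher dimension: for an explicit family of simply connected Calabi--Yau fivefolds, there are at least sixteen orbits on the very general member. The orbits are separated by a Galois-theoretic invariant.

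As a second application of this invariant, we show that there are infinitely many orbits when $X$ is the blow-up of a very general quintic threefold at a point.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Bri07}, Bridgeland associates with a smooth projective variety $X$ a complex manifold $\Stab(X)$ of stability conditions, carrying an action of the group $\Aut\Db(X)$ of autoequivalences. When $X$ is Calabi--Yau, the quotient $\Aut\Db(X)\backslash\Stab(X)/\bC$ is expected to contain the stringy K\"ahler moduli space of $X$ \cite{Bri09}.

The manifold $\Stab(X)$ need not be connected. Nordskova \cite{Nor26} recently found the first examples, among them the very general quintic threefold. On the other hand, Ouchi \cite{Ouc26} proved that for a (twisted) K3 surface all components form a single orbit under autoequivalences. This leaves the question of whether the \emph{quotient} $\Aut\Db(X)\backslash\Stab(X)$ is always connected, at least for Calabi--Yau manifolds.

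In this paper, we answer the question negatively. Consider the bundle of lines
\[
V=\bP\bigl(\sO_{\bP^2}(-1)^{\oplus3}\oplus\sO_{\bP^2}^{\oplus2}\bigr)\longrightarrow\bP^2 .
\]
A general anticanonical divisor of $V$ is a simply connected fivefold with trivial canonical bundle and $h^{i,0}=0$ for $0<i<5$.

\begin{theorem}[= Theorem \ref{thm:CY}]\label{intro:CY}
Let $X\in|-K_V|$ be very general. Then $\Aut\Db(X)$ has at least $16$ orbits on the set of connected components of $\Stab(X)$.
\end{theorem}

The variety $X$ has a small contraction $\pi\colon X\to Y$ of five disjoint, numerically equivalent planes. We lift a stability condition from $Y$ to $X$. The lift depends on a t-structure on the kernel of $\pi_*$, and we shift this t-structure by $[2]$ along some of the planes but not along the others. The central charge does not see the shift.

To distinguish the resulting stability conditions without knowing $\Aut\Db(X)$, we record which automorphisms of the field $\bC$ underlie a numerically trivial semilinear symmetry of a given stability condition. This group is constant on the components of the quotient (Lemma \ref{lem:invariant}). The same invariant shows that, without the Calabi--Yau assumption, the quotient can have infinitely many components already in dimension three.

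\begin{theorem}[= Theorem \ref{thm:blowup}]\label{intro:blowup}
Let $\widetilde Q$ be the blow-up of a very general quintic threefold at any point. Then $\Aut\Db(\widetilde Q)$ has infinitely many orbits on the set of connected components of $\Stab(\widetilde Q)$.
\end{theorem}

\subsection{Related works}
Besides the quintic, \cite{Nor26} treats a weak Fano threefold with a full exceptional collection. Ouchi and Yoshida \cite{OY26} give further varieties with infinitely many components, in every dimension at least three, and show that geometric stability conditions can lie in different components. Wu \cite{Wu26} obtains infinitely many components for certain Kuznetsov components by applying spherical twists. To our knowledge, these works do not show that two components lie in different orbits.

Our starting point is Li's construction of stability conditions on projective varieties \cite{Li26}, extended to projective schemes in \cite{LLL26}; see \cite{Che26} for the full support property. Stability conditions on small resolutions of nodal threefolds are built from glued slicings and a mass--Hom estimate in \cite{Arr26}, and Section \ref{sec:lift} is a fivefold relative of that construction. Giving a small mass to a massless subcategory is studied in general in \cite{BPPW}, and the notion of a mass--Hom bound is due to Halpern-Leistner and Robotis \cite{HLR25}. Fixed loci of group actions on stability manifolds appear in \cite{MMS09,Del25}, and Galois actions in \cite{Sos12}. The fact that a numerically trivial symmetry fixes a union of components is standard.

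Our construction gives no new orbits for Calabi--Yau threefolds (Remark \ref{rem:three}), and we leave the following open.

\begin{question}
Is $\Aut\Db(X)\backslash\Stab(X)$ connected when $X$ is a Calabi--Yau manifold of dimension three or four? Can it have infinitely many components for a Calabi--Yau manifold?
\end{question}

\subsection*{Structure of the paper}
Section \ref{sec:prelim} introduces the invariant and collects the properties of Li's stability conditions that we need. We describe the fivefolds in Section \ref{sec:fivefolds} and construct stability conditions on them in Section \ref{sec:lift}. Theorem \ref{intro:CY} is proved in Section \ref{sec:orbits}, and Theorem \ref{intro:blowup} in Section \ref{sec:quintic}.

\subsection*{Notation and conventions}
Varieties are complex and functors are derived. Elements of $\Aut\Db(X)$ are exact and $\bC$-linear. We put $\Hom^i(E,F)=\Hom(E,F[i])$, write $\hom^i$ for its dimension, and set $\hom^\bullet=\sum_i\hom^i$. For $X$ smooth and projective, $\Stab(X)$ consists of the stability conditions with the support property with respect to the full numerical Grothendieck group $\Knum(X)$. That is, for a fixed norm, $\|E\|\le C|Z(E)|$ for all semistable $E$. The heart of $\sigma=(Z,\sP)$ is $\sP((0,1])$.

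\section{Preliminaries on stability conditions}\label{sec:prelim}

The \emph{mass} $m_\sigma(E)$ is the sum of $|Z|$ over the Harder--Narasimhan (HN) factors of $E$. It is subadditive in exact triangles \cite[Proposition 3.3]{Ike21}. The topology of $\Stab(X)$ comes from a metric comparing extremal phases and masses uniformly over all objects, and the map $\sigma\mapsto Z$ is a local homeomorphism to $\Hom(\Knum(X),\bC)$ \cite{Bri07,Bay19}.

\subsection{Semilinear autoequivalences}
Let $X$ be smooth, projective and defined over a subfield $k\subset\bC$, and set $\Gamma=\Aut(\bC/k)$. For $\gamma\in\Gamma$, an exact autoequivalence $\Psi$ of $\Db(X)$ is \emph{$\gamma$-linear} if $\Psi(\lambda f)=\gamma(\lambda)\Psi(f)$ for all scalars $\lambda$ and morphisms $f$. Conjugation of sheaves is an example, which we denote by $\gamma_*$. If $\Psi$ is $\gamma$-linear, then $\gamma_*^{-1}\Psi$ lies in $\Aut\Db(X)$, so it is a Fourier--Mukai transform \cite{Orl97}. Semilinear autoequivalences preserve the Euler form, hence act on $\Knum(X)$ and, by isometries, on $\Stab(X)$. We call $\Psi$ \emph{numerically trivial} if it is the identity on $\Knum(X)$.

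\begin{definition}
For $\tau\in\Stab(X)$, let $\Gamma_\tau\subset\Gamma$ be the subgroup of those $\gamma$ for which some numerically trivial $\gamma$-linear autoequivalence fixes $\tau$.
\end{definition}

\begin{lemma}\label{lem:invariant}
The subgroup $\Gamma_\tau$ depends only on the $\Aut\Db(X)$-orbit of the connected component of $\tau$.
\end{lemma}

\begin{proof}
A numerically trivial $\Psi$ preserves central charges. Its fixed locus is closed, and it is open because $\sigma\mapsto Z$ is locally injective. So $\Gamma_\tau$ is constant on components. If $\Psi$ is $\gamma$-linear and fixes $\tau$, and $\Phi\in\Aut\Db(X)$, then $\Phi\Psi\Phi^{-1}$ is $\gamma$-linear, numerically trivial, and fixes $\Phi\tau$.
\end{proof}

\subsection{Stability conditions on projective varieties}
Fix an elliptic curve $\mathsf E$ over $\bQ$. On $\mathsf A=\mathsf E^n$, let $\Theta_j$ be the divisor where the $j$-th coordinate vanishes, $\Theta=\sum\Theta_j$, and $L=\sO(\Theta)$. Let $\Lambda\simeq\bZ^{2^n}$ be the lattice recording the numbers $\Theta_{j_1}\cdots\Theta_{j_s}\ch_{n-s}$. Write $[d]$ for multiplication by $d$, and $q\colon\mathsf A\to\bP^n$ for the quotient by $\{\pm1\}^n\rtimes\mathfrak S_n$, so that $q^*\sO(1)=L^2$. The following results are collected or proved in \cite[Sections 2, 5 and 6]{Li26}, building on \cite{FLZ22,Liu21,LMPSZ}.

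\begin{theorem}\label{thm:Li}\leavevmode
\begin{enumerate}
\item For a stability condition on $\mathsf A$ with respect to $\Lambda$, all skyscraper sheaves are stable of the same phase. This phase and the central charge determine the stability condition.
\item For $z\in\bQ(\mathrm i)$ with $\operatorname{Im}z>0$, there is such a stability condition $\sigma_z=(Z_z,\sP_z)$ with $Z_z=-\int e^{-z\Theta}\ch$ and skyscrapers of phase $1$.
\item An object $F$ lies in $\sP_z(\phi)$ if and only if $F\otimes L\in\sP_{z+1}(\phi)$, if and only if $[d]_*F\in\sP_{z/d^2}(\phi)$, if and only if $[d]^*F\in\sP_{d^2z}(\phi)$. In this case $F\otimes L^{-1}\in\sP_z(\le\phi)$.
\item The categories $\{F\mid q^*F\in\sP_z(\phi)\}$ and the charge $Z_z\circ q^*$ form a stability condition on $\bP^n$.
\end{enumerate}
\end{theorem}

We claim no novelty for the next statement (compare \cite[Section 6]{LLL26}), but include a proof of the form that we use.

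\begin{proposition}\label{prop:base}
Let $\iota\colon Y\to\bP^n$ be a closed subvariety, possibly singular. There is a stability condition $\bar\sigma=(\bar Z,\bar\sP)$ on $\Db(Y)$, with heart $\bar\sA$ and mass $\bar m$, such that:
\begin{enumerate}
\item $\bar\sigma$ has the support property with respect to $\iota_*\colon\mathrm K_0(Y)\to\mathrm K_0(\bP^n)$, and $\bar Z$ has discrete image in $\bQ(\mathrm i)$;
\item $\bar\sigma$ is fixed by $\gamma_*$ for every $\gamma\in\Aut(\bC)$ preserving $Y$;
\item the simple objects of $\bar\sA$ having the class of a point in $\mathrm K_0(\bP^n)$ are exactly the skyscrapers $\sO_y$, and these have phase $1$;
\item for $G\in\Db(Y)$ and $i\in\bZ$, there is a constant $C$ with $\hom^i(G,F)\le C\bar m(F)$ for all $F\in\bar\sA$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a finite resolution of $\iota_*\sO_Y$ whose term of degree $0$ is $\sO$ and whose other terms are sums of line bundles $\sO(-l)$, $l\geq0$. Take $N\ge3n$ with $2l\le N$ for all the $l$ that occur.

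Write $m_z$ for the mass of $\sigma_z$. By Theorem \ref{thm:Li}(3) and the formula for $Z_z$,
\begin{equation}\label{eq:masses}
m_z(F)=m_{z+1}(F\otimes L)=m_{z/d^2}([d]_*F)=d^{-2n}m_{d^2z}([d]^*F).
\end{equation}
By Theorem \ref{thm:Li}(1) and the deformation theorem, $\sigma_z\to\sigma_{\mathrm i}$ as $z\to\mathrm i$. Apply this to $\mathrm i+l/d^2$. For $d$ large and $z_0=d^2\mathrm i$, we obtain
\begin{equation}\label{eq:twist}
\sP_{z_0}(\phi)\otimes L^{-l}\subset\sP_{z_0}((\phi-1,\phi]),\qquad
m_{z_0}(F\otimes L^{-l})\le2m_{z_0}(F)
\end{equation}
for $0\le l\le N$. Let $(Z,\sP)$ be the stability condition on $\bP^n$ induced by $\sigma_{z_0}$. The resolution and \eqref{eq:twist} give $\iota_*\sO_Y\otimes\sP(\phi)\subset\sP(\ge\phi)$. Under this hypothesis, $\bar\sP(\phi)=\{F\mid\iota_*F\in\sP(\phi)\}$ and $\bar Z=Z\circ\iota_*$ form a stability condition \cite[Theorem 2.1.7 and Corollary 2.2.2]{Pol07}. Part (1) is clear. Part (2) follows from Theorem \ref{thm:Li}(1), because $q$ is defined over $\bQ$.

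For (3), the sheaf $q^*\iota_*\sO_y$ has finite length, so $\sO_y\in\bar\sP(1)$. If $F\subset\sO_y$ is a non-zero subobject, then the stable factors of $q^*\iota_*F$ are skyscrapers. Thus $F$ is a sheaf of finite length, and comparing charges gives $F=\sO_y$.

Conversely, let $F$ be simple with the class of a point. Then $F\in\bar\sP(1)$, and $F(-1)\in\bar\sA$ by \eqref{eq:twist}. A general linear form gives a non-zero map $F(-1)\to F$. It is surjective in $\bar\sA$ and its kernel has charge zero, so it is an isomorphism. Hence the support of $F$ misses a hyperplane and is finite. If the cohomology sheaves of $F$ have extreme degrees $a\le b$, there are non-zero maps $\sO_y[-a]\to F$ and $F\to\sO_{y'}[-b]$. Comparing phases gives $a=b=0$, so $F$ is a skyscraper.

For (4), let $|F|_0$ denote the total dimension of the derived fibre of $F\in\Db(\mathsf A)$ at the origin. There are $n$ sections of $L^3$ cutting out a reduced finite set that contains the origin. Tensoring $F$ with their Koszul complex and using \eqref{eq:twist} gives $|F|_0\le2^{n+1}m_{z_0}(F)$. Applying this to $[d]^*F$ gives $|F|_0\le C m_{\mathrm i}(F)$.

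The Fourier transform $F\mapsto\widehat F$ acts on $\Lambda$ and multiplies $Z_{\mathrm i}$ by a fourth root of unity. By Theorem \ref{thm:Li}(1) it rotates $\sigma_{\mathrm i}$, so it preserves $m_{\mathrm i}$. Therefore
\[
\hom^\bullet(\sO,F)=|\widehat F|_0\le Cm_{\mathrm i}(F).
\]
Applying this to $[d]_*(F\otimes L^{-2l})$ gives $\hom^\bullet(L^{2l},F)\le2Cm_{z_0}(F)$ for $0\le l\le n$. As $\sO$ is a summand of $q_*\sO$, we get $\hom^\bullet(\sO_Y(l),F)\le2C\bar m(F)$ for $F\in\Db(Y)$. These line bundles generate the perfect complexes as a thick subcategory, so (4) holds for perfect $G$.

Finally, for $F\in\bar\sA$, Serre duality on $\bP^n$ gives $\Hom^j(\iota_*F,\sO_y)=0$ for $j>n$ and all $y\in\bP^n$. So $F$ has no cohomology sheaves below degree $-n$. Given $G$ and $i$, choose a perfect complex $G'\to G$ whose cone lies in sufficiently negative degrees. Then $\Hom^i(G,F)\to\Hom^i(G',F)$ is injective for all $F\in\bar\sA$.
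\end{proof}

\section{Calabi--Yau fivefolds and small contractions}\label{sec:fivefolds}

\subsection{Setup}\label{ssec:setup}
The inclusion $\sO(-1)\subset\sO^{\oplus3}$ embeds $V$ in $\bP^2\times\bP^{10}$. Let $\xi$ and $H$ be the two hyperplane classes; then $K_V=-5H$. The image of $V$ in $\bP^{10}$ is the cone over the Segre variety $\bP^2\times\bP^2$ with vertex a line $\ell$. The map to this cone contracts $\bP(\sO^{\oplus2})=\bP^2\times\ell$ onto $\ell$, and is an isomorphism elsewhere.

Let $f$ be a quintic form on $\bP^{10}$ with coefficients in a subfield $k\subset\bC$. We assume that:
\begin{enumerate}
\item[(a)] $f$ defines a smooth divisor $X\subset V$;
\item[(b)] $f|_\ell$ has five distinct roots $y_1,\dots,y_5$, and no non-trivial element of $\Aut(\ell)\simeq\mathrm{PGL}_2(\bC)$ preserves this set.
\end{enumerate}
Both conditions hold for general $f$. We call $X$ \emph{very general} if the coefficients of $f$ are algebraically independent over $\bQ$, and then take $k$ to be the field they generate. In this case $\Gamma=\Aut(\bC/k)$ induces every permutation of the $y_i$.

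Let $Y\subset\bP^{10}$ be the image of $X$, and $\pi\colon X\to Y$ the induced map. It contracts the planes $P_i=\bP^2\times\{y_i\}$, and is an isomorphism on their complement $U$. Since $X$ meets $\bP^2\times\ell$ transversally, $N_{P_i/X}\simeq\sO(-1)^{\oplus3}$. The variety $Y$ is a Cartier divisor in a Cohen--Macaulay cone and has isolated singularities, so it is normal.

\begin{lemma}\label{lem:geometry}
The fivefold $X$ is simply connected, $\omega_X\simeq\sO_X$, and $H^i(\sO_X)=0$ for $0<i<5$. Moreover $H^0(X,H)=H^0(\bP^{10},\sO(1))$, and $\gamma_*$ is numerically trivial for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
The projection $X\to\bP^2$ has a section $P_1$, and its general fibre is a smooth quintic threefold. Hence $X$ is simply connected by \cite[Lemma 1.5]{Nori83}. The next three statements follow from adjunction and the restriction sequence, since $\sO_V$ has no higher cohomology and $\sO_V(-4H)$ has no cohomology.

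The map $V\to\bP^{10}$ is semismall onto its image. By the weak Lefschetz theorem for such maps \cite[Proposition 2.1.5]{dCM02}, $H^i(V,\bQ)\to H^i(X,\bQ)$ is an isomorphism for $i\le4$. With hard Lefschetz, this shows that $H$ and $\xi$ generate the even cohomology ring of $X$. So $\Knum(X)_\bQ$ is spanned by the line bundles $\sO(aH+b\xi)$, which are fixed by $\gamma_*$.
\end{proof}

\subsection{The kernel of the pushforward}
Write $\bar E=\pi_*E$ for $E\in\Db(X)$, and let $\sN$ be the kernel of $\pi_*$. Define
\[
A_i=\sO_{P_i}(-1),\qquad M_i=\Omega^1_{P_i}[1],\qquad B_i=\sO_{P_i}(-2)[2].
\]
On $\bP^2$, these form the dual collection to $\sO(-1),\sO,\sO(1)$. Namely, $\Hom^\bullet$ from the $r$-th line bundle to the $s$-th object is $\bC$ in degree $0$ if $r=s$, and zero otherwise. In particular, $A_i,B_i\in\sN$ and $\bar M_i=\sO_{y_i}$.

\begin{lemma}\label{lem:quotient}
The triangulated category $\sN$ is generated by the $A_i$ and $B_i$, and $\pi_*$ induces an equivalence $\Db(X)/\sN\simeq\Db(Y)$.
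\end{lemma}

\begin{proof}
Set $\sT=\sO(-\xi)\oplus\sO\oplus\sO(\xi)$. The theorem on formal functions gives $R^j\pi_*\sO(a\xi)=0$ for $j>0$ and $a\ge-2$. The bundle $\sT$ generates all $\sO(a\xi)$, and $\xi$ is $\pi$-ample. So $\sT$ is a tilting bundle over $Y$, and it gives an equivalence $\Db(X)\simeq\Db(\coh\sB)$ for $\sB=\pi_*\mathcal End(\sT)$, as in \cite[Section 3]{VdB04}.

Under this equivalence $\pi_*$ is the exact functor $F\mapsto Fe$, where $e$ is the idempotent of the summand $\sO$. Since $e\sB e=\sO_Y$, this functor presents $\coh Y$ as a Serre quotient of $\coh\sB$. The second claim now follows from \cite[Theorem 3.2]{Miy91}.

A module killed by $e$ is supported at the $y_i$, so it has finite length. There are three simple modules at $y_i$, one for each summand of $\sT$. They correspond to $A_i$, $M_i$ and $B_i$, which proves the first claim.
\end{proof}

\begin{lemma}\label{lem:ext}
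Let $S\in\{A_i,B_i\}$. Then $\Hom^\bullet(S,S)=\bC\oplus\bC[-5]$, and
\begin{align*}
\Hom^\bullet(A_i,B_i)\simeq\Hom^\bullet(B_i,A_i)&\simeq\bC^3[-2]\oplus\bC^3[-3],\\
\Hom^\bullet(S,M_i)\simeq\Hom^\bullet(M_i,S)&\simeq\bC^3[-1]\oplus\bC^3[-4].
\end{align*}
\end{lemma}

\begin{proof}
For bundles $F,G$ on $P_i$ there is a spectral sequence
\[
E_2^{p,q}=H^p\bigl(\bP^2,F^\vee\otimes G(-q)\bigr)^{\oplus\binom3q}\Longrightarrow\Ext_X^{p+q}(F,G).
\]
If $F=G$ is a line bundle, the only terms are $E_2^{0,0}=E_2^{2,3}=\bC$. For $(F,G)$ equal to $(\sO(-2),\sO(-1))$, $(\Omega^1,\sO(-1))$ and $(\Omega^1,\sO(-2))$, there are two non-zero terms, both $\bC^3$. They lie in positions $\{(0,0),(0,1)\}$, $\{(0,0),(1,2)\}$ and $\{(1,1),(2,3)\}$ respectively. No differentials are possible, and Serre duality gives the remaining groups.
\end{proof}

\section{Lifting stability conditions}\label{sec:lift}

Fix $\bar\sigma$ on $\Db(Y)$ as in Proposition \ref{prop:base}, and a subset $J\subset\{1,\dots,5\}$. Define
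\[
\sS=\{A_i,B_i\mid i\notin J\}\cup\{A_i[2],B_i[2]\mid i\in J\}.
\]
The letter $S$ always runs over $\sS$. By Lemma \ref{lem:ext}, the only morphisms of degree at most $1$ between members of $\sS$ are the scalars. So the category $\sH$ of finite direct sums of members of $\sS$ is semisimple, and it is the heart of a bounded t-structure $(\sN^{\le0},\sN^{\ge0})$ on $\sN$.

\subsection{The heart}
For $a\in\bZ$, set
\begin{align*}
\sL_a&=\{E\mid\Hom(E,\sN^{\ge a})=0\}=\{E\mid\Hom^i(E,S)=0\text{ for all }S,\ i\le-a\},\\
\sR_a&=\{E\mid\Hom(\sN^{\le a},E)=0\}=\{E\mid\Hom^i(S,E)=0\text{ for all }S,\ i\le a\}.
\end{align*}
Every object of $\Db(X)$ lies in $\sL_a\cap\sR_{-a}$ for $a\gg0$. If $E\in\sR_{a-1}$, then the cone of the evaluation map
\begin{equation}\label{eq:ev}
\bigoplus_S\Hom^a(S,E)\otimes S[-a]\longrightarrow E
\end{equation}
lies in $\sR_a$, because there are no extensions between members of $\sS$. Iterating, every $E$ receives a map from an object of $\sN^{\le a}$ with cone in $\sR_a$. Dually, $E$ has a map to an object of $\sN^{\ge a}$ with fibre in $\sL_a$.

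\begin{lemma}\label{lem:hom}
Let $F\in\sR_a$. The map $\Hom(E,F)\to\Hom(\bar E,\bar F)$ is injective if $E\in\sL_{a+1}$, and bijective if $E\in\sL_a$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:quotient}, a morphism in the kernel factors through some $N\in\sN$. If $E\in\sL_{a+1}$, it then factors through $\tau^{\le a}N$, so it vanishes.

Now let $E\in\sL_a$. A morphism $\bar E\to\bar F$ is given by a roof $E\leftarrow E'\to F$, where the cone $N$ of $E'\to E$ lies in $\sN$. The map $E\to N$ factors through $\tau^{\le a-1}N$. After refining the roof, we may therefore assume $N\in\sN^{\le a-1}$. Then $\Hom(N[-1],F)=0$, so $E'\to F$ factors through $E$.
\end{proof}

Let $(\bar\sD^{\le0},\bar\sD^{\ge0})$ be the t-structure on $\Db(Y)$ with heart $\bar\sA$.

\begin{lemma}\label{lem:heart}
The categories
\[
\sD^{\le0}=\{E\in\sL_1\mid\bar E\in\bar\sD^{\le0}\},\qquad
\sD^{\ge1}=\{E\in\sR_0\mid\bar E\in\bar\sD^{\ge1}\}
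\]
define a bounded t-structure on $\Db(X)$. Its heart $\sA_J$ is noetherian, and $\pi_*\colon\sA_J\to\bar\sA$ is exact with kernel $\sH$. For $E\in\sA_J$, every subobject of $\bar E$ comes from a subobject of $E$.
\end{lemma}

\begin{proof}
Stability under the appropriate shifts and boundedness are clear. Lemma \ref{lem:hom} gives $\Hom(\sD^{\le0},\sD^{\ge1})=0$.

Given $E$, lift $\tau^{\le0}\bar E\to\bar E$ to a morphism $E'\to E$. Replacing $E'$ by the fibre of a map to an object of $\sN$, we may assume $E'\in\sL_1$. Let $E''$ be the cone of $E'\to E$, and choose a triangle $N\to E''\to F$ with $N\in\sN^{\le0}$ and $F\in\sR_0$. Then $F\in\sD^{\ge1}$. The fibre of $E\to F$ is an extension of $N$ by $E'$, so it lies in $\sD^{\le0}$. This proves that we have a t-structure. By definition $\pi_*$ is t-exact, and $\sA_J\cap\sN=\sH$. To lift a subobject of $\bar E$, lift its inclusion to a morphism $E'\to E$ and take the image of $H^0(E')\to E$.

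The category $\bar\sA$ is noetherian. Indeed, along an increasing chain of subobjects $\operatorname{Im}\bar Z$ stabilises. After dividing by a term of the chain, the chain lies in the HN factor of phase $1$, which has finite length since $\bar Z$ is discrete. Consequently an increasing chain in $E\in\sA_J$ lies in $\sH$, after dividing by one of its terms. But the length of a subobject of $E$ lying in $\sH$ is at most $\sum_S\hom(S,E)$.
\end{proof}

We call $E\in\sA_J$ \emph{minimal} if it has no non-zero subobject or quotient in $\sH$, that is, if $E\in\sL_0\cap\sR_0$. By Lemma \ref{lem:hom}, a minimal object $E$ is determined by $\bar E$. By Lemma \ref{lem:heart}, the simple objects of $\sA_J$ are the members of $\sS$ and the minimal objects $E$ with $\bar E$ simple.

\subsection{A mass estimate}

\begin{proposition}\label{prop:estimate}
For every $G\in\Db(X)$, there is a constant $C$ such that $\hom^\bullet(G,E)\le C\bar m(\bar E)$ for all minimal $E\in\sA_J$.
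\end{proposition}

\begin{proof}
We write $\lesssim$ for an inequality up to a factor independent of $E$. Put $h(F)=\sum_S\hom^\bullet(S,F)$. Starting from $E_0=E$, the maps \eqref{eq:ev} give triangles
\[
N_n[-n]\longrightarrow E_{n-1}\longrightarrow E_n,\qquad N_n\in\sH,\quad E_n\in\sR_n .
\]
Let $l_n$ be the length of $N_n$, and let $Q_n\in\sN$ be the cone of $E\to E_n$. The cohomology objects of $Q_n$ are $N_1,\dots,N_n$, in degrees $0,\dots,n-1$. We use two observations, valid for any fixed $G$.
\begin{enumerate}
\item[(i)] $\Hom^i(G,E)$ vanishes for $i$ outside a finite range independent of $E$. This follows from boundedness of the t-structure and Serre duality.
\item[(ii)] For fixed $i$ and all $n$ large in terms of $G$ and $i$, we have $\hom^i(G,E_n)\lesssim\bar m(\bar E)$. Indeed, $\Hom^i(G,E_n)$ embeds in $\Hom^i(\bar G,\bar E)$ by Lemma \ref{lem:hom}, and Proposition \ref{prop:base}(4) applies.
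\end{enumerate}

We first bound $l_r$ for large $r$. Take $G_0=\sO(-\xi)\oplus\sO(\xi)$. The category $\sN$ is the orthogonal sum of its parts on the five planes. On each part, $\Hom^\bullet(G_0,-)$ sends the two members of $\sS$ to a line, both in degree $0$ or both in degree $-2$. Hence, for $n\ge r$,
\[
l_r\le\hom^{r-1}(G_0,Q_n)+\hom^{r-3}(G_0,Q_n).
\]
By (i), there is an $r_0\ge0$, independent of $E$, such that for $r>r_0$ we may replace $Q_n$ by $E_n$ here. By (ii),
\begin{equation}\label{eq:large}
l_r\lesssim\bar m(\bar E)\qquad\text{for each fixed }r>r_0.
\end{equation}

Next we work backwards. Since $E$ is minimal, Serre duality shows that $\Hom^\bullet(S,E)$ lies in degrees $1,\dots,4$. By induction, $\Hom^\bullet(S,E_n)$ lies in degrees $n+1,\dots,n+4$, and
\[
\Hom^{n+4}(S,E_n)\simeq\Hom^5(S,N_n)\simeq\Hom(N_n,S)^\vee .
\]
Thus $l_n\le h(E_n)$, and the defining triangle gives $h(E_{n-1})\lesssim h(E_n)$. For degree reasons, $E_{r_0}\to E_{r_0+4}$ induces zero on $\Hom^\bullet(S,-)$. Together with \eqref{eq:large}, this yields
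\[
h(E)\lesssim h(E_{r_0})\lesssim l_{r_0+1}+\dots+l_{r_0+4}\lesssim\bar m(\bar E).
\]

By construction we also have $l_n\le h(E_{n-1})$, so $h(E_n)\lesssim h(E_{n-1})$. Therefore $l_n\lesssim\bar m(\bar E)$ for each fixed $n\geq1$. For arbitrary $G$, we conclude using (i), (ii) and the inequality $\hom^i(G,E)\le\hom^i(G,E_n)+\hom^{i-1}(G,Q_n)$.
\end{proof}

\subsection{The central charge}
Let $w(E)=\xi^2\cdot\ch_3(E)$. Then $w(S)=1$ for all $S$. For $\epsilon>0$, define
\[
Z(E)=\bar Z(\bar E)-\epsilon\,w(E).
\]
This homomorphism factors through $\Knum(X)$ and does not depend on $J$.

\begin{proposition}\label{prop:tau}
For $\epsilon$ small enough, the pair $(Z,\sA_J)$ defines a stability condition $\tau_J\in\Stab(X)$.
\end{proposition}

\begin{proof}
Call $F\in\sA_J$ \emph{$\sH$-free} if it has no non-zero subobject in $\sH$. For such an $F$, the kernel $F^\circ$ of the map to its largest quotient in $\sH$ is minimal, and $\Hom(S,F/F^\circ)$ embeds in $\Hom^1(S,F^\circ)$. Finitely many functions $\chi(G,-)$ span the dual of $\Knum(X)_\bQ$. So Proposition \ref{prop:estimate} gives a constant $C$ with
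\begin{equation}\label{eq:free}
\|F\|\le C\bar m(\bar F)\qquad\text{for all $\sH$-free }F.
\end{equation}
Choose $\epsilon$ so that $|Z(F)-\bar Z(\bar F)|\le\frac1{10}\bar m(\bar F)$ for all $\sH$-free $F$.

We have $\operatorname{Im}Z\ge0$ on $\sA_J$. Suppose $E\ne0$ and $\operatorname{Im}Z(E)=0$. Let $l$ be the length of the largest subobject of $E$ in $\sH$, and let $F$ be the quotient by it. Then $F$ is $\sH$-free and $\bar F\in\bar\sP(1)$, so
\begin{equation}\label{eq:phaseone}
Z(E)\le-\tfrac9{10}\bar m(\bar F)-\epsilon l<0 .
\end{equation}
Hence $Z$ is a stability function on $\sA_J$. It has HN filtrations, since $\sA_J$ is noetherian and $\operatorname{Im}Z$ is discrete \cite[Proposition 4.10]{MS17}.

For objects of phase $1$, the support property follows from \eqref{eq:free} and \eqref{eq:phaseone}. Let $E\in\sA_J$ be semistable of phase $\phi<1$; then $E$ is $\sH$-free. The first HN factor of $\bar E$ lifts to a subobject of $E$, which is $\sH$-free. The last one lifts to a quotient of $E$, which we may take to be $\sH$-free. By the choice of $\epsilon$, the $Z$-phase of each lift differs from the $\bar Z$-phase of the factor by less than $\frac1{10}$. Since $E$ is semistable, all HN factors of $\bar E$ have phase within $\frac1{10}$ of $\phi$. Therefore
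\[
|Z(E)|\ge\bigl(\cos\tfrac\pi{10}-\tfrac1{10}\bigr)\bar m(\bar E),
\]
and \eqref{eq:free} completes the proof.
\end{proof}

\section{Orbits of components for Calabi--Yau fivefolds}\label{sec:orbits}

We first show that the heart $\sA_J$ remembers $J$. For $E\in\sA_J$, put $e(E)=\sum_S\hom^1(S,E)$.

\begin{lemma}\label{lem:simples}
The simple objects $E\in\sA_J$ for which $\bar E$ has the class of a point in $\mathrm K_0(\bP^{10})$ are the sheaves $\sO_x$ for $x\in U$, and one object $M_i^J$ supported on each plane $P_i$. We have $e(\sO_x)=0$, while $e(M_i^J)=6$ if $i\notin J$ and $e(M_i^J)=18$ if $i\in J$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:base}(3), the objects in question are the minimal lifts of skyscraper sheaves on $Y$. Minimal lifts are unique, so it suffices to exhibit them. For $x\in U$ the sheaf $\sO_x$ is orthogonal to $\sN$ on both sides, so it is minimal. If $i\notin J$, Lemma \ref{lem:ext} shows that $M_i$ is minimal and $e(M_i)=6$.

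Let $i\in J$, and let $R$ denote either $A_i$ or $B_i$. The universal extension
\[
(A_i\oplus B_i)^{\oplus3}\longrightarrow M'\longrightarrow M_i
\]
satisfies $\Hom^j(M',R)=0$ for $j\le1$. Since $\Hom^2(M_i,R)=\Hom^3(M_i,R)=0$, we have
\[
\Hom^2(M',R)\simeq\Hom^2(A_i\oplus B_i,R)^{\oplus3}\simeq\bC^9 .
\]
Taking the fibre of the coevaluation map in degree $2$ gives a triangle
\[
(A_i\oplus B_i)^{\oplus9}[1]\longrightarrow M''\longrightarrow M'
\]
with $\Hom^j(M'',R[2])=0$ for $j\le0$. The first triangle gives $\Hom^j(R[2],M')=0$ for $j\le1$. So $\Hom^j(R[2],M'')$ vanishes for $j\le0$ and equals $\bC^9$ for $j=1$. Thus $M''$ is the minimal lift of $\sO_{y_i}$, and $e(M'')=18$.
\end{proof}

\begin{lemma}\label{lem:planes}
Let $\Phi\in\Aut\Db(X)$ be numerically trivial, and suppose that it permutes the sheaves $\sO_x$, $x\in U$. Then, for each $i$, it sends objects supported on $P_i$ to objects supported on $P_i$.
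\end{lemma}

\begin{proof}
Let $\mathcal K$ be the kernel of $\Phi$. Its restriction to $U\times X$ has skyscraper fibres over $U$, so it is a line bundle on the graph of a morphism $g\colon U\to U$ \cite[Lemma 3.31 and the proof of Corollary 5.23]{Huy06}. The morphism $g$ is bijective, hence an automorphism. For $x\notin U$, the object $\Phi(\sO_x)$ is orthogonal to all skyscrapers on $U$, so it is supported on $X\setminus U$. It follows that there is a line bundle $L_0$ on $U$ with
\[
\Phi(F)|_U\simeq g_*(F|_U)\otimes L_0\qquad\text{for all }F.
\]

We have $\Pic U=\Pic X$, and numerically equivalent line bundles on $X$ are isomorphic by Lemma \ref{lem:geometry}. Taking $F=\sO$ and $F=\sO(H)$, numerical triviality gives $L_0\simeq\sO$ and $g_*\sO(H)\simeq\sO(H)$. Since $H^0(U,H)=H^0(\bP^{10},\sO(1))$, the map $g$ is induced by a projective transformation preserving $Y$. This transformation permutes the $y_i$, so it preserves $\ell$. By assumption (b), it fixes each $y_i$.

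The support of $\mathcal K$ contains the closure of the graph of $g$. For $x\in P_i$, this closure contains a point $(x,x')$, and necessarily $x'\in P_i$. So the support of $\Phi(\sO_x)$ meets $P_i$ \cite[Lemma 3.29]{Huy06}. This support is connected, because $\Phi(\sO_x)$ is indecomposable, and it lies in $X\setminus U$. Hence it lies in $P_i$. We conclude that the part of the support of $\mathcal K$ over $P_i$ lies in $P_i\times P_i$.
\end{proof}

We now combine these results. Let $\Gamma$ act on $\{1,\dots,5\}$ through the points $y_i$.

\begin{theorem}\label{thm:CY}
Let $X$ be as in Section \ref{ssec:setup}. Then
\[
\Gamma_{\tau_J}=\{\gamma\in\Gamma\mid\gamma(J)=J\}.
\]
In particular, $\Aut\Db(X)\backslash\Stab(X)$ is disconnected as soon as one of the $y_i$ is not $k$-rational. If $X$ is very general, it has at least $16$ components.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:base}(2) and Lemma \ref{lem:geometry}, the functor $\gamma_*$ is numerically trivial and sends $\tau_J$ to $\tau_{\gamma(J)}$. This proves one inclusion.

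Conversely, let $\Psi$ be a numerically trivial $\gamma$-linear autoequivalence fixing $\tau_J$. It permutes the simple objects $E$ of $\sA_J$ and preserves the class of $\bar E$ in $\mathrm K_0(\bP^{10})$. The simple objects for which this class is zero are the members of $\sS$. So $\Psi$ permutes $\sS$, and it preserves the function $e$. By Lemma \ref{lem:simples}, it permutes the $\sO_x$ for $x\in U$, and $\Psi(M_i^J)\simeq M^J_{s(i)}$ for a permutation $s$ with $s(J)=J$. Lemma \ref{lem:planes} applies to $\gamma_*^{-1}\Psi$, and shows that $\Psi(M_i^J)$ is supported on $P_{\gamma(i)}$. Hence $s(i)=\gamma(i)$ for all $i$, and $\gamma(J)=J$.

If $y_i$ is not $k$-rational, then $\Gamma_{\tau_{\{i\}}}\ne\Gamma=\Gamma_{\tau_\emptyset}$. If $X$ is very general, then $\Gamma$ surjects onto $\mathfrak S_5$, so the $1+5+10$ subsets with at most two elements have distinct stabilisers. The last two claims now follow from Lemma \ref{lem:invariant}.
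\end{proof}

\begin{remark}\label{rem:three}
For a threefold contraction of disjoint $(-1,-1)$-curves $C_i$, the kernel of the pushforward is generated by the spherical objects $\sO_{C_i}(-1)$. Shifting one of them by $[2]$ is achieved by its inverse spherical twist, so the analogous stability conditions lie in one orbit. The jump from $6$ to $18$ in Lemma \ref{lem:simples} is what prevents this in dimension five.
\end{remark}

\section{Application: blow-ups of quintic threefolds}\label{sec:quintic}

\subsection{Fields of definition of rigid curves}
A \emph{$(-1,-1)$-curve} is a smooth rational curve with normal bundle $\sO(-1)^{\oplus2}$. In his proof that Griffiths groups need not be finitely generated, Clemens \cite{Cle83} shows the following for a very general quintic $Q\subset\bP^4$ with hyperplane class $H$. The Abel--Jacobi classes of the cycles $5C-(\deg C)H^2$, where $C$ runs over the $(-1,-1)$-curves of $Q$, generate a group that is not finitely generated.

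Fix such a quintic $Q$, with coefficients algebraically independent over $\bQ$. It has no non-trivial automorphisms \cite{MM64}.

\begin{lemma}\label{lem:fields}
The $(-1,-1)$-curves of $Q$ are not all defined over a single finitely generated subfield of $\bC$.
\end{lemma}

\begin{proof}
Suppose they are. Spreading out, we obtain a smooth family of quintics $\mathcal Q\to T$ with fibre $Q$, where $T$ is a smooth irreducible complex variety dominating the space of quintics. Each of the curves is the restriction to $Q$ of a codimension two cycle on a fixed smooth projective compactification $\overline{\mathcal Q}$.

The image of $H^3(\overline{\mathcal Q},\bQ)\to H^3(Q,\bQ)$ is fixed by a finite index subgroup of the monodromy group of the universal quintic. So it is fixed by a positive power of each Picard--Lefschetz transvection, and it is orthogonal to all vanishing cycles. These span $H^3(Q,\bQ)$, so the image is zero. Hence the map of intermediate Jacobians $J^2(\overline{\mathcal Q})\to J^2(Q)$ vanishes.

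Consider the cycles on $\overline{\mathcal Q}$ whose restriction to $Q$ has degree zero. The Abel--Jacobi class of the restriction now depends only on the class of the cycle in the finitely generated group $H^4(\overline{\mathcal Q},\bZ)$. This contradicts Clemens' theorem.
\end{proof}

\subsection{Gluing exceptional objects}

\begin{lemma}\label{lem:glue}
Let $\sD=\langle E,\sD'\rangle$ be an admissible subcategory of the derived category of a smooth projective variety, with $E$ exceptional. Let $\sigma'$ be a stability condition on $\sD'$ with heart $\sA'$ and the support property on $\Knum(\sD')$. For $r\gg0$, there is a stability condition on $\sD$ with the support property on $\Knum(\sD)$, which extends $\sigma'$, has $Z(E[r])=-1$, and has heart $\{F\oplus E[r]^{\oplus a}\mid F\in\sA',\ a\ge0\}$.
\end{lemma}

\begin{proof}
The functor $\Hom(E,-)$ on $\sD'$ is corepresented by an object of $\sD'$. Hence $\Hom^j(E[r],\sA')=0$ for all $j\le1$ once $r$ is large. The extension closure of $E[r]$ and $\sA'$ is then the heart of a bounded t-structure \cite[Lemma 2.1]{CP10}. There are no morphisms or extensions between $E[r]$ and $\sA'$ in either direction. So this heart is their direct sum, and the HN and support properties are inherited from $\sigma'$.
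\end{proof}

\subsection{Infinitely many orbits}

\begin{theorem}\label{thm:blowup}
Let $\beta\colon\widetilde Q\to Q$ be the blow-up of a point $p$. Then $\Aut\Db(\widetilde Q)\backslash\Stab(\widetilde Q)$ has infinitely many connected components.
\end{theorem}

\begin{proof}
Let $k$ be a finitely generated field over which $Q$ and $p$ are defined, and set $\Gamma=\Aut(\bC/k)$. All $\gamma_*$ are numerically trivial on $Q$ and on $\widetilde Q$. Proposition \ref{prop:base} gives a $\Gamma$-invariant $\bar\sigma\in\Stab(Q)$, since $\Knum(Q)$ embeds in $\mathrm K_0(\bP^4)$.

For a $(-1,-1)$-curve $C\subset Q$, let $\Phi_C=T_{\sO_C}\circ T_{\sO_Q}$ be the composition of spherical twists \cite{ST01}. If $D\simeq\bP^2$ is the exceptional divisor, then
\[
\Db(\widetilde Q)=\langle\sO_D(-2),\sO_D(-1),\beta^*\Db(Q)\rangle
\]
by Orlov's formula \cite[Proposition 11.18]{Huy06}. Applying Lemma \ref{lem:glue} twice, we extend $\Phi_C^{-1}\bar\sigma$ to some $\tau_C\in\Stab(\widetilde Q)$. We claim that
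\begin{equation}\label{eq:stabC}
\Gamma_{\tau_C}=\{\gamma\in\Gamma\mid\gamma(C)=C\}.
\end{equation}

If $\gamma(C)=C$, then $\gamma_*$ fixes $\tau_C$ by construction. Conversely, let $\Psi$ be a numerically trivial $\gamma$-linear autoequivalence fixing $\tau_C$. Every $\tau_C$-stable object lies in $\beta^*\Db(Q)$ or is a shift of $\sO_D(-1)$ or $\sO_D(-2)$. Since $\Psi$ preserves classes and phases, it fixes these two sheaves. It therefore restricts to a numerically trivial autoequivalence $\Psi_Q$ of their left orthogonal $\Db(Q)$, and $\Psi_Q$ fixes $\Phi_C^{-1}\bar\sigma$. The left adjoint $\beta_*(-\otimes\sO(2D))$ of $\beta^*$ intertwines $\Psi$ and $\Psi_Q$, and sends $\sO_D(-1)$ to $\sO_p[-2]$. Hence $\Psi_Q(\sO_p)\simeq\sO_p$.

The autoequivalence $\gamma_*^{-1}\Phi_C\Psi_Q\Phi_C^{-1}$ is $\bC$-linear, numerically trivial, and fixes $\bar\sigma$. By Proposition \ref{prop:base}(3) it permutes the skyscraper sheaves. So it is the composition of an automorphism of $Q$ and a line bundle twist \cite[Corollary 5.23]{Huy06}, both of which must be trivial. It follows that $\gamma_*$ fixes the object
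\[
\Phi_C(\sO_p)=T_{\sO_C}(I_p)[1].
\]
The triangle defining the twist shows that the cohomology sheaf of $T_{\sO_C}(I_p)$ in degree $2$ is
\[
\Ext^3(\sO_C,I_p)\otimes\sO_C\simeq\Hom(I_p,\sO_C)^\vee\otimes\sO_C .
\]
This sheaf is non-zero and has support $C$. Thus $\gamma(C)=C$, which proves \eqref{eq:stabC}.

The fixed field of the group \eqref{eq:stabC} is the field of definition of $C$ over $k$, which is finitely generated. By Lemma \ref{lem:fields}, infinitely many different such fields occur. The theorem follows from Lemma \ref{lem:invariant}.
\end{proof}

\end{document}
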